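\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Convergent strange identities in any rank]{Convergent $q$-Series for Half-Derivatives of the Andrews--Gordon Identity and for Partial Theta Series of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the half-derivative of the Andrews--Gordon series as a $q$-hypergeometric series that terminates at roots of unity, converges in the unit disc, and converges uniformly on every radius ending at a root of unity. We then determine exactly which families of partial theta series, of arbitrary rank, have such expansions. They include the half-derivatives attached to every root system.
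\end{abstract}

\maketitle

\section{Introduction}

Zagier~\cite{Z} found that the series
\[
X(q)=\sum_{n\ge0}(q)_n,\qquad (q)_n=(1-q)\cdots(1-q^n),
\]
has at each root of unity the same expansion as a ``half-derivative'' of the Dedekind $\eta$-function. Hikami~\cite{H} extended this to the Andrews--Gordon series. Let $0\le a<m$ and $n_0=2m-2a-1$. Let $\chi_{8m+4}^{(a)}$ be the function of period $8m+4$ that equals $1$ at $\pm n_0$, equals $-1$ at $\pm(2m+2a+3)$, and vanishes elsewhere. His main theorem says that
\begin{align*}
X_m^{(a)}(q)&=\sum_{k_1,\dots,k_m\ge0}(q)_{k_m}\,q^{k_1^2+\dots+k_{m-1}^2+k_{a+1}+\dots+k_{m-1}}\prod_{i=1}^{m-1}\qb{k_{i+1}+\delta_{i,a}}{k_i}_q,\\
\Theta_m^{(a)}(q)&=-\frac12\sum_{n\ge0}n\,\chi_{8m+4}^{(a)}(n)\,q^{\frac{n^2-n_0^2}{8(2m+1)}}
\end{align*}
have the same expansion at $q=1$. The two are not equal as functions, since the first diverges throughout the unit disc.

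For a subring $\cO$ of $\Q$, let $\mathcal H_\cO=\varprojlim\cO[q]/((q)_n)$ be the Habiro ring~\cite{Ha}. A function on the disc satisfies a \emph{strange identity over $\cO$} if its radial asymptotic expansions at all roots of unity are the Taylor expansions of one element of $\mathcal H_\cO$. Such identities were found for the torus knots $T(3,2^k)$ in~\cite{HK,B}. Lovejoy~\cite{L} derived Hikami's identities and further families from Bailey pairs. Recently Chicharro Gordo~\cite{C} treated all torus knots, extending a result of Park~\cite{P2} at $q=1$. The theta series in these identities have rank one, and the assertion is an agreement of expansions.

This paper removes both restrictions. We write $\N=\Z_{\ge0}$, $|\nu|=\nu_1+\dots+\nu_r$, $x^\nu=x_1^{\nu_1}\cdots x_r^{\nu_r}$, and
\[
(w;p)_k=\prod_{i=0}^{k-1}(1-wp^i),\qquad
\qb{k}{k_1,\dots,k_l}_p=\frac{(p;p)_k}{(p;p)_{k_1}\cdots(p;p)_{k_l}}.
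\]
A sequence of polynomials \emph{converges strongly} if it converges locally uniformly in $|q|<1$ and, together with each of its derivatives, uniformly on the closed segment $[0,\zeta]$ for every root of unity $\zeta$.

We begin with the Andrews--Gordon case.

\begin{theorem}\label{thm:AG}
Let $S_j(q)$ be the part $n\le n_0+2j$ of the sum $\Theta_m^{(a)}(q)$. Fix an integer $L$ that is sufficiently large in terms of $m$, and put
\[
Y_k(q)=\sum_{k_0+\dots+k_{2m}=k}\qb{k}{k_0,\dots,k_{2m}}_q
\Biggl(\prod_{j\ \mathrm{odd}}(-1)^{k_j}q^{\binom{k_j}2}\Biggr)
S_{Lk+k_1+2k_2+\dots+2mk_{2m}}(q).
\]
Then $Y_k$ converges strongly to $\Theta_m^{(a)}$, and
$2Y_k\equiv2X_m^{(a)}\pmod{(q)_n}$ for $k\ge3n$.
\end{theorem}

Thus the single series $Y_0+\sum_k(Y_{k+1}-Y_k)$ equals $\Theta_m^{(a)}$ in the disc, terminates with value $X_m^{(a)}(\zeta)$ at $\zeta$, and is smooth on $[0,\zeta]$.

To pass to rank $r$, let $c:\N^r\to\Z$ have a generating function of the form
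\begin{equation}\label{eq:R}
R(x)=\sum_\nu c(\nu)x^\nu=\frac{U(x)}{\prod_{i=1}^d(1-x^{Mv_i})}.
\end{equation}
Here $U\in\Z[x]$, $d,M\ge1$, and the \emph{edges} $v_i\in\N^r$ are primitive vectors, not necessarily distinct. Let $Q\in\Q[\nu]$ have degree two. We assume that $Q$ takes values in $\N$ on the support of $c$, and that its quadratic part is positive at the non-zero points of the real cone spanned by the edges. It may be indefinite. The \emph{partial theta series} of $(c,Q)$ are
\[
\Theta_P(q)=\sum_\nu P(\nu)\,c(\nu)\,q^{Q(\nu)},\qquad P\text{ a polynomial}.
\]

Our criterion involves finitely many periodic functions of one variable. For an edge $v$, choose a positive multiple $u(\nu)=u_0+u_1\nu_1+\dots+u_r\nu_r$ of the directional derivative $\partial_vQ$ that has integer coefficients. Restrict $x$ to the torus $\mathbb T_v=\{x\in(\C^*)^r:x^v=1\}$, with function field $K_v$, and set
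\[
R_v(y)=y^{u_0}R(x_1y^{u_1},\dots,x_ry^{u_r})\in K_v(y).
\]
The principal parts of $R_v$ at roots of unity add up to $\sum_j\sum_{n\ge0}n^jf_{v,j}(n)y^n$, with $f_{v,j}:\Z\to K_v$ periodic. We call the $f_{v,j}$ the \emph{edge functions}. In Hikami's case the only one is $\chi_{8m+4}^{(a)}$.

Regard periodic functions as functions on $\widehat\Z=\prod_\ell\Z_\ell$. Let $\epsilon_\ell\in\widehat\Z$ be $-1$ at the prime $\ell$ and $1$ at the other primes. Say that $f$ is \emph{odd at $\ell$} if $f(\epsilon_\ell n)=-f(n)$. Say that $f$ is \emph{cuspidal over $\cO$} if it is a finite sum of periodic functions, each of which is odd at two distinct primes or at one prime invertible in $\cO$.

\begin{theorem}\label{thm:main}
For every pair $(c,Q)$ and every subring $\cO\subset\Q$, the following are equivalent. Here $P$ runs over the integer-valued polynomials on $\Z^r$.
\begin{enumerate}
\item[(i)] Every edge function is cuspidal over $\cO$.
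\item[(ii)] Every $\Theta_P$ is the sum of a strongly convergent series $\sum_{n\ge0}(q)_nB_n(q)$ with $B_n\in\cO[q]$.
\item[(iii)] Every $\Theta_P$ satisfies a strange identity over $\cO$.
\item[(iv)] Every $\Theta_P$ has, at every root of unity, a radial limit that is integral over $\cO$.
\end{enumerate}
For $\cO=\Z$, the partial sums in \textup{(ii)} can be taken among the explicit $q$-hypergeometric multisums~\eqref{eq:Y}.
\end{theorem}

By the Mellin transformation, the series in (ii) generates $L$-values. At $q=\zeta\e^{-h}$ its expansion is
\[
\Theta_P(0)+\sum_{i\ge0}\mathcal L(-i)\frac{(-h)^i}{i!},\qquad
\mathcal L(z)=\sum_{Q(\nu)>0}\frac{P(\nu)c(\nu)\zeta^{Q(\nu)}}{Q(\nu)^z}.
\]
Our multisums carry signs and do not reduce term by term to Hikami's sum. Theorem~\ref{thm:main} concerns the whole family of weights $P$. We show at the end of Section~\ref{sec:2} that it becomes false for a single weight, and even for all weights up to any fixed degree.

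Several ideas come from earlier work. The method is a $q$-analogue of Euler summation, with Rogers--Szeg\H o polynomials as weights. Passing from factorials to $q$-factorials to obtain elements of Habiro rings is a known device; see~\cite{GW}. Oddness at a prime is the cuspidality criterion for unary theta series in~\cite{SS}. Vanishing of means along the edges of a cone is Steele's condition~\cite{St} for $p$-adic integrality of Shintani sums. Ramanujan's $\sigma$-function~\cite{Co} is a classical example of a series that converges in the disc and terminates at roots of unity.

The only $q$-series identities needed are Euler's:
\begin{equation}\label{eq:Euler}
\frac1{(w;p)_\infty}=\sum_{k\ge0}\frac{w^k}{(p;p)_k}=\exp\sum_{j\ge1}\frac{w^j}{j(1-p^j)},\qquad
(w;p)_\infty=\sum_{k\ge0}\frac{(-w)^kp^{\binom k2}}{(p;p)_k}.
\end{equation}
The mean value of a periodic function of $n$ is denoted by $\langle\,\cdot\,\rangle$.

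Section~\ref{sec:1} develops the summation method and deduces Theorem~\ref{thm:AG}. Section~\ref{sec:2} proves Theorem~\ref{thm:main} by locating the poles of an analogue of Hikami's function $H(x)$. Section~\ref{sec:3} treats root systems.

\section{Proof of Theorem~\ref{thm:AG}}\label{sec:1}

The construction is no harder for a general pair $(c,Q)$, so we give it in that generality. Put
\[
H_P(x,q)=\sum_\nu P(\nu)c(\nu)q^{Q(\nu)}x^\nu,\qquad H=H_1,\qquad
S_j(q)=\sum_{|\nu|\le j}P(\nu)c(\nu)q^{Q(\nu)}.
\]
Let $d_P=\deg P$, and let $Q=Q_2+Q_1+Q_0$ be the decomposition into homogeneous parts. Replace $M$ by a multiple such that $MQ$ has integer coefficients.

A periodic function on $\Z^r$ is a finite sum $\sum a_\eta\eta^\nu$ over torsion points $\eta\in(\C^*)^r$. Multiplying $c$ by it replaces $R(x)$ by the \emph{twist} $\sum a_\eta R(\eta x)$. If $\zeta=\e^{2\pi\ii\tau}$ has order $n$, then $H(x,\zeta)$ is the twist of $R$ by $\e^{2\pi\ii\tau Q}$, which has period $Mn$. Hence $H(x,\zeta)$ is a rational function of total degree at most $\deg U$, and
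\begin{equation}\label{eq:rat}
H(x,\zeta)\prod_i(1-x^{Mnv_i})\ \text{ is a polynomial}.
\end{equation}
We always regard $H_P(x,\zeta)=P(x\,\partial_x)H(x,\zeta)$ as a rational function.

Let $b$ be a positive integer. Let $\Delta\in\cO[z]$ be a constant multiple of a non-empty product of cyclotomic polynomials, with $\Delta(1)=1$. In particular $\Delta$ is palindromic. For a root of unity $\zeta$, write $N$ for the order of $\zeta^b$. We call $(\Delta,b)$ \emph{admissible} if
\[
H(x,\zeta)\prod_i\Delta(x^{Nv_i})\ \text{ is a polynomial for every root of unity }\zeta.
\]
Fix such a pair. For $\eta\in\C^r$, the function $H_P(z\e^{\eta_1},\dots,z\e^{\eta_r},\zeta)$ is then rational in $z$, of degree at most $\deg U$, and its denominator divides
\begin{equation}\label{eq:den}
\prod_i\Delta\bigl(z^{N|v_i|}\e^{Nv_i\cdot\eta}\bigr)^{d_P+1}.
\end{equation}

Put $D(z)=\prod_i\Delta(z^{|v_i|})=\sum_jD_jz^j$ and $\kappa=\lceil\sum_j|D_j|\rceil$. Define $A_k$ by
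\begin{equation}\label{eq:A}
\sum_{k\ge0}A_k(z;p)\frac{w^k}{(p;p)_k}=\exp\sum_{j\ge1}\frac{D(z^j)\,w^j}{j(1-p^j)}.
\end{equation}
Then $\deg_zA_k\le k\deg D$, and $A_k(1;p)=1$ by~\eqref{eq:Euler}. With $E$ the shift $j\mapsto j+1$ on sequences, define
\[
Y_k(q)=A_k(E;q^b)\,S_{Lk}(q).
\]
If the $D_j$ are integers, write $D=\sum_{j=1}^\kappa\varepsilon_jz^{a_j}$ with $\varepsilon_j=\pm1$. The right side of~\eqref{eq:A} is then $\prod_j(wz^{a_j};p)_\infty^{-\varepsilon_j}$. By~\eqref{eq:Euler}, $A_k\in\Z[p,z]$ and
\begin{equation}\label{eq:Y}
Y_k=\sum_{k_1+\dots+k_\kappa=k}\qb{k}{k_1,\dots,k_\kappa}_{q^b}
\Biggl(\prod_{\varepsilon_j=-1}(-1)^{k_j}q^{b\binom{k_j}2}\Biggr)S_{Lk+a_1k_1+\dots+a_\kappa k_\kappa}.
\end{equation}
For integer-valued $P$ this is a $q$-hypergeometric multisum. Indeed $Pc$ again has a generating function of the form~\eqref{eq:R}, so $S_j$ is a fixed integer combination of sums of $q^{\text{quadratic}}$ over lattice points in simplices.

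In general $A_k$ is a polynomial in the $D_j$ whose values at integers lie in $\Z[p,z]$. It is therefore a $\Z[p,z]$-combination of products of binomial coefficients $\binom{D_j}{i}$. These lie in $\cO$, so $A_k\in\cO[p,z]$.

\begin{prop}\label{prop:sum}
Let $L\ge\max(\deg U,\deg D)$ be sufficiently large in terms of $c,Q,\Delta,b$. The following hold for every polynomial $P$ and every root of unity $\zeta$.
\begin{enumerate}
\item[(a)] The power series $Y_k(\zeta\e^{-h})$ and $\sum_iH_{PQ^i}(1,\zeta)(-h)^i/i!$ agree in all degrees below $(\lfloor k/N\rfloor-d_P)/2$.
\item[(b)] $Y_k$ converges strongly to $\Theta_P$. On $[0,\zeta]$, the difference $Y_{k+1}-Y_k$ and each of its derivatives are $O(2^{-k/N})$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of \textup{(a)}]
Assume $k\ge1$ and put $\bar k=\lfloor k/N\rfloor$. Let $\widehat X(h)$ be the second series in (a). Since $A_k(1;p)=1$, we have
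\[
Y_k-\widehat X=A_k(E;q^b)(S_{Lk}-\widehat X).
\]
The coefficient of $(-h)^i/i!$ in $S_j-\widehat X$, as a sequence in $j$, has generating function $(G(z)-G(1))/(1-z)$, where $G(z)=H_{PQ^i}(z,\dots,z,\zeta)$. By~\eqref{eq:den}, this sequence is annihilated by $D(E^N)^{d_P+2i+1}$ for $j\ge\deg U$.

Expanding~\eqref{eq:A} writes $A_k$ as a $\Q$-linear combination of the terms
\[
\frac{(p;p)_k}{\prod_j(1-p^{\lambda_j})}\prod_jD(z^{\lambda_j}),\qquad\lambda\text{ a partition of }k.
\]
Suppose exactly $l$ parts of $\lambda$ equal $N$. Then at most $l+(\bar k-l)/2$ parts are divisible by $N$. So at $p=\zeta^b\e^{-bh}$ the fraction has order at least $(\bar k-l)/2$ in $h$. The factor $D(E^N)^l$ annihilates the coefficients of $h^i$ with $i<(l-d_P)/2$. The total order is therefore at least $(\bar k-d_P)/2$.
\end{proof}

For (b) we need bounds whose exponential rate is proportional to $1/N$, so that one $L$ serves all roots of unity. We write $F\lesssim G$ if $F\le Ck^CG$ for all large $k$. Here $C$ may depend on all fixed data, including $\zeta$, $P$, $L$ and the number $\sigma$ below. It does not depend on $k$, $h$, $z$ or the Gaussian variable below. The numbered constants $C_0,\dots,C_3$ are independent of $\zeta$, $P$, $L$ and $\sigma$.

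\begin{lemma}\label{lem:bound}
Let $p=\omega\e^{-h}$, where $\omega$ has order $N$ and $h>0$.
\begin{enumerate}
\item[(a)] The sum of the absolute values of the coefficients of $A_k(z;p)$ in $z$ is $\lesssim\kappa^{k/N}$.
\item[(b)] If $0<\sigma<1$, $|D(z^N)|\le\sigma$ and $kNh\le\sigma^2/(2\kappa)$, then $|A_k(z;p)|\lesssim(C_0\sigma)^{k/N}$, where $C_0$ depends only on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar k=\lfloor k/N\rfloor$ and $\hat p=\e^{-N^2h}$. There is $c_N>0$ such that $|1-\omega^jx|\ge c_N$ for $N\nmid j$ and $0\le x\le1$.

In the block of factors $1-\omega^j\e^{-jh}$ of $(p;p)_k$ with $(i-1)N<j\le iN$, replace $\e^{-jh}$ by $\e^{-iNh}$. The product of the block becomes $1-\hat p^{\,i}$, and its last factor is unchanged. For each other factor, the ratio of the old modulus to the new one is at most $1+(\e^{-(i-1)Nh}-\e^{-iNh})/c_N$. These differences telescope, so
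\[
|(p;p)_k|\le2^N\e^{N/c_N}(\hat p;\hat p)_{\bar k}.
\]

Let $\varrho=\max(1,|z|)^{\deg D}$ and $\delta_j=|D(z^j)|/\varrho^j\le\kappa$. After rescaling $w$ by $\varrho$, the terms of~\eqref{eq:A} with $N\nmid j$ give a factor majorized by $(1-w)^{-\kappa/c_N}$, whose coefficients grow polynomially. For $j=Ni$ we have $j(1-p^j)\ge i(1-\hat p^{\,i})$. Hence
\begin{equation}\label{eq:maj}
|A_k(z;p)|\lesssim\varrho^k(\hat p;\hat p)_{\bar k}\max_{n\le\bar k}\,[w^n]\exp\sum_{i\ge1}\frac{\delta_{Ni}\,w^i}{i(1-\hat p^{\,i})}.
\end{equation}
The coefficient in~\eqref{eq:maj} is at most $[w^n](w;\hat p)_\infty^{-\kappa}\le\kappa^n/(\hat p;\hat p)_n$. Thus $|A_k|\lesssim\kappa^{k/N}$ on $|z|=1$, and Cauchy's estimate gives (a).

For (b), put $w_0=\bar k(1-\hat p)/\sigma$, so that $w_0\le\sigma/(2\kappa)\le1/2$. At $w=w_0$ the exponent in~\eqref{eq:maj} is at most $(\sigma w_0+\kappa w_0^2)/(1-\hat p)\le2\bar k$. The maximum in~\eqref{eq:maj} is therefore at most $w_0^{-\bar k}\e^{2\bar k}$. Also
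\[
(\hat p;\hat p)_{\bar k}\le\bigl(\bar k(1-\hat p)\bigr)^{\bar k}=(\sigma w_0)^{\bar k}.
\]
Hence $|A_k|\lesssim\varrho^k(\e^2\sigma)^{\bar k}$. Finally, $|D(z^N)|\le1$ bounds $\varrho^N$ in terms of $D$ alone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}\textup{(b)}]
The function $c$ has polynomial growth. There is $\delta>0$ such that $Q(\nu)\ge2\delta|\nu|^2$ for all large $\nu$ in its support. We have
\begin{equation}\label{eq:tail}
\Theta_P-Y_k=A_k(E;q^b)(\Theta_P-S_{Lk}).
\end{equation}
On a compact subset of the disc, \eqref{eq:A} shows that the coefficients of $A_k$ grow at most polynomially in $k$, while the tails $\Theta_P-S_j$ decay exponentially in $j^2$. This gives locally uniform convergence.

It remains to prove
\begin{equation}\label{eq:goal}
|Y_{k+1}-Y_k|\lesssim4^{-k/N}\qquad(q=\zeta\e^{-h},\ h>0).
\end{equation}
Indeed $Y_{k+1}-Y_k$ is a polynomial of degree $O(k^2)$, so Markov's inequality on $[0,\zeta]$ then gives the same bound for each derivative. Put
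\[
C_1=\delta^{-1}\log(4\kappa),\qquad h_k=\frac{C_1}{NL^2k}.
\]

\emph{The range $h\ge h_k$.} For $j\ge Lk$ and large $k$,
\[
|\Theta_P-S_j|\le\e^{-\delta h_kL^2k^2}\sum_\nu|P(\nu)c(\nu)|\,\e^{-\delta h_k|\nu|^2}\lesssim(4\kappa)^{-k/N}.
\]
Apply~\eqref{eq:tail} and Lemma~\ref{lem:bound}(a) to $k$ and $k+1$. This gives~\eqref{eq:goal}.

\emph{The range $h\le h_k$.} Write $-2Q_2(\nu)=\sum_{i=1}^r(\beta_i\cdot\nu)^2$ with $\beta_i\in\C^r$. Let $Z$ be a standard Gaussian vector in $\R^r$, and put
\[
\eta=\sqrt h\sum_iZ_i\beta_i-h\nabla Q_1,\qquad T=1+\|Z\|_2.
\]
The expectation of $\e^{\nu\cdot\eta}$ is $\e^{-h(Q_2+Q_1)(\nu)}$. For $h\le1$ we have $\|\eta\|_\infty\le C_2\sqrt h\,T$. Define
\[
g_j=\sum_{|\nu|=j}P(\nu)c(\nu)\zeta^{Q(\nu)}\e^{\nu\cdot\eta},\qquad
G_k(z)=\frac{z^LA_{k+1}(z;q^b)-A_k(z;q^b)}{z-1}.
\]
Then $G_k$ is a polynomial, and $Y_{k+1}-Y_k$ is $\e^{-hQ_0}$ times the expectation of $G_k(E)g_{Lk+1}$. Since $\e^{T^2/4}$ has finite expectation, it suffices to show that
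\begin{equation}\label{eq:goal2}
|G_k(E)g_{Lk+1}|\lesssim4^{-k/N}\e^{T^2/4}.
\end{equation}
For large $k$, only indices $j\le3Lk$ occur below. For these,
\begin{equation}\label{eq:g}
|g_j|\lesssim\e^{3C_2Lk\sqrt h\,T}\le\e^{18C_2^2L^2k^2h+T^2/8}\le C_3^{k/N}\e^{T^2/8},
\end{equation}
where $C_3=\exp(18C_1C_2^2)$.

Choose $\sigma\in(0,1)$ with $C_0C_3\sigma\le1/4$. By~\eqref{eq:den}, the sequence $g_j$ is annihilated for $j>\deg U$ by $\Pi_\eta(E)$, where
\[
\Pi_\eta(z)=\prod_i\Delta\bigl(z^{N|v_i|}\e^{-Nv_i\cdot\eta}\bigr)^{d_P+1}.
\]
If $\Pi_\eta(z)=0$, then $z^N$ is a zero of $D$ multiplied by $\e^{Nv_i\cdot\eta/|v_i|}$ for some $i$. So there is $\varepsilon>0$, depending only on $D$ and $\sigma$, such that $N\|\eta\|_\infty\le\varepsilon$ forces $|D(z^N)|\le\sigma/2$ at all zeros of $\Pi_\eta$. Now take $L$ so large that
\begin{equation}\label{eq:L}
\frac{2bC_1}{L^2}\le\frac{\sigma^2}{2\kappa},\qquad
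\kappa C_3\exp\Bigl(-\frac{\varepsilon^2L^2}{8C_1C_2^2}\Bigr)\le\frac14.
\end{equation}
None of these choices depends on $\zeta$ or $P$.

Suppose first that $N\|\eta\|_\infty>\varepsilon$. Then $T^2\ge\varepsilon^2L^2k/(C_1C_2^2N)$. By Lemma~\ref{lem:bound}(a) and~\eqref{eq:g}, the left side of~\eqref{eq:goal2} is $\lesssim(\kappa C_3)^{k/N}\e^{T^2/8}$. The second inequality in~\eqref{eq:L} gives~\eqref{eq:goal2}.

Suppose next that $N\|\eta\|_\infty\le\varepsilon$. We may replace $G_k$ by its remainder modulo $\Pi_\eta$. The remainder has degree bounded independently of $k$, and by Hermite's formula it equals
\[
\frac1{2\pi\ii}\oint_{|D(w^N)|=\sigma}\frac{G_k(w)}{\Pi_\eta(w)}\,\frac{\Pi_\eta(w)-\Pi_\eta(z)}{w-z}\,\mathrm dw.
\]
The contour avoids $w=1$ because $D(1)=1$. By compactness, $|\Pi_\eta|$ is bounded below on it, uniformly in these $\eta$. By the first inequality in~\eqref{eq:L}, Lemma~\ref{lem:bound}(b) applies on the contour to $A_k$ and $A_{k+1}$, with $bh$ in place of $h$. So the coefficients of the remainder are $\lesssim(C_0\sigma)^{k/N}$. Together with~\eqref{eq:g} and the choice of $\sigma$, this gives~\eqref{eq:goal2}.
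\end{proof}

\begin{coro}\label{cor:Hab}
If $P$ is integer-valued, then $(q)_n$ divides $Y_{k+1}-Y_k$ in $\cO[q]$ for $k\ge(d_P+2)n$. Hence the $Y_{(d_P+2)n}$, $n\ge1$, are the partial sums of a series as in Theorem~\ref{thm:main}\textup{(ii)}.
\end{coro}

\begin{proof}
Let $\zeta$ be a zero of $(q)_n$ of multiplicity $l\ge1$. Since $N$ is at most the order of $\zeta$, we have $\lfloor k/N\rfloor\ge(d_P+2)l\ge d_P+2l$. By Proposition~\ref{prop:sum}(a), $Y_{k+1}-Y_k$ vanishes to order at least $l$ at $\zeta$. The quotient lies in $\cO[q]$ because $\pm(q)_n$ is monic.
\end{proof}

To find an admissible pair we use a lemma on Gauss sums. For coprime $s,t\ge2$, let
\[
\Delta_{s,t}(z)=\frac{(1-z)(1-z^{st})}{(1-z^s)(1-z^t)}
\]
be the Alexander polynomial of the torus knot $T(s,t)$.

\begin{lemma}\label{lem:Gauss}
For integers $j,a_1,a_2$, let
\begin{equation}\label{eq:f}
f(n)=\sum_{\varepsilon_1,\varepsilon_2=\pm1}\varepsilon_1\varepsilon_2\,
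\mathbf 1\bigl[n\equiv jst+\varepsilon_1ta_1+\varepsilon_2sa_2\bmod 2st\bigr].
\end{equation}
Let $\omega,y$ be roots of unity, and let $N$ be the order of $\omega^{4st}$. If $\langle f(n)\omega^{n^2}y^n\rangle\ne0$, then $\Delta_{s,t}(y^{2N})=0$.
\end{lemma}

\begin{proof}
The function $f(n)\omega^{n^2}$ has period $2stN$, so $y^{2stN}=1$. By symmetry it suffices to exclude $y^{2tN}=1$.

In that case $y^{2N}$ has a $2N$-th root $y_1$ whose order involves only primes dividing $t$. Then $y=\pm\omega^{2stl}y_1$ for some integer $l$. As $f$ is supported on one parity class, completing the square shows that the mean is a multiple of $\langle f(n-lst)\omega^{n^2}y_1^n\rangle$.

Let $\epsilon=\prod_{\ell\mid s}\epsilon_\ell$. Checking prime by prime gives $\epsilon s\equiv s$ and $\epsilon t\equiv-t$ modulo $2st$. So the substitution $n\mapsto\epsilon n$ negates $f(n-lst)$. It fixes $\omega^{n^2}y_1^n$, and therefore the mean vanishes.
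\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AG}]
Take $\cO=\Z$, $r=d=1$ and $n=n_0+2\nu$, with
\[
c(\nu)=\chi_{8m+4}^{(a)}(n),\qquad Q(\nu)=\frac{n^2-n_0^2}{8(2m+1)},\qquad P(\nu)=-n.
\]
The function $\chi_{8m+4}^{(a)}$ is~\eqref{eq:f} for $(s,t)=(2,2m+1)$ and $(j,a_1,a_2)=(1,1,a+1)$. If $\omega^{4st}=\zeta$, then
\[
y^{n_0}H(y^2,\zeta)=\omega^{-n_0^2}\sum_{n\ge0}f(n)\omega^{n^2}y^n.
\]
The poles of this function are simple, and they lie where $\langle f(n)\omega^{n^2}y^n\rangle\ne0$. By Lemma~\ref{lem:Gauss}, the pair $(\Delta_{2,2m+1},1)$ is admissible.

Since $\Delta_{2,2m+1}=1-z+\dots+z^{2m}$, the multisum~\eqref{eq:Y} is twice the $Y_k$ of the theorem. Proposition~\ref{prop:sum} gives strong convergence. By Corollary~\ref{cor:Hab}, there is one element of $\mathcal H_\Z$ congruent to $2Y_k$ modulo $(q)_n$ whenever $k\ge3n$. Its expansion at $1$ is that of $2\Theta_m^{(a)}$, and hence that of $2X_m^{(a)}$ by~\cite[Theorem~2]{H}. The Taylor map $\mathcal H_\Z\to\Z[[q-1]]$ is injective~\cite{Ha}, so this element is $2X_m^{(a)}$.
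\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Call a root of unity \emph{bad} if it is $1$, or if its order is a power of a prime not invertible in $\cO$. For each $n\ge1$, a root of unity is bad if and only if it has a bad $n$-th root.

\begin{lemma}\label{lem:cusp}
A periodic function $f$ with values in a complex vector space is cuspidal over $\cO$ if and only if $\langle f(n)\omega^{n^2}y^n\rangle=0$ for all roots of unity $\omega$ and all bad $y$.
\end{lemma}

\begin{proof}
Let $f$ be cuspidal and $y$ bad. Each summand of $f$ is odd at some prime $\ell$ not dividing the order of $y$. The substitution $n\mapsto\epsilon_\ell n$ shows that its contribution to the mean is zero.

Conversely, decompose $f$ into joint eigenfunctions of the $\epsilon_\ell$. This is a finite sum, since only primes dividing the period act non-trivially. Let $S$ be empty or consist of one prime not invertible in $\cO$, and let $G=\prod_{\ell\notin S}\{1,\epsilon_\ell\}$.

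Consider the functions $\omega^{n^2}y^n$ in which the order of $y$ has no prime factor outside $S$. They span a unital algebra of $G$-invariant functions on $\widehat\Z$, closed under conjugation. They determine $n^2$ and the component of $n$ at $S$, so they separate the $G$-orbits. By the Stone--Weierstrass theorem, $f$ is orthogonal to every continuous $G$-invariant function. Its average over $G$ is therefore zero. This means that every eigencomponent that is odd at no prime outside $S$ vanishes. Letting $S$ vary shows that $f$ is cuspidal.
\end{proof}

By~\eqref{eq:rat}, the poles of $H(x,\zeta)$ lie on irreducible hypersurfaces $x^v=\xi$, where $v$ is an edge and $\xi$ is a root of unity. Let $Z_v(\zeta)$ be the set of $\xi$ for which this hypersurface is a pole.

\begin{prop}\label{prop:poles}
Condition \textup{(i)} holds if and only if no $Z_v(\zeta)$ contains a bad element. In that case an admissible pair exists.
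\end{prop}

\begin{proof}
Fix an edge $v$, and put $\bar u=u(v)-u_0>0$. Completing the square gives $Q=Q^\perp+\theta u^2$, where $\theta\in\Q_{>0}$ and $Q^\perp(\nu+v)=Q^\perp(\nu)$. For $\zeta=\e^{2\pi\ii\tau}$, put $\omega=\e^{2\pi\ii\tau\theta}$.

The twists by $\e^{\pm2\pi\ii\tau Q^\perp}$ are mutually inverse, and they involve only translations by points of $\mathbb T_v$. They therefore preserve regularity along each hypersurface $x^v=\xi$. So $Z_v(\zeta)$ can be computed from the twist of $R$ by $\omega^{u^2}$.

Pull this twist back by the finite unramified covering
\[
\mathbb T_v\times\C^*\to(\C^*)^r,\qquad(x,y)\mapsto(x_1y^{u_1},\dots,x_ry^{u_r}),
\]
under which $x^v$ becomes $y^{\bar u}$. If $\omega^{n^2}=\sum a_\eta\eta^n$, the pull-back is $y^{-u_0}\sum a_\eta R_v(\eta y)$. The principal parts of the last sum at roots of unity add up to $\sum_{j,n}n^jf_{v,j}(n)\omega^{n^2}y^n$. Hence, for a root of unity $y$,
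\begin{equation}\label{eq:Z}
y^{\bar u}\in Z_v(\zeta)\iff\langle f_{v,j}(n)\omega^{n^2}y^n\rangle\ne0\ \text{ for some }j.
\end{equation}
As $\tau$ runs over $\Q$, $\omega$ runs over all roots of unity. The first assertion now follows from Lemma~\ref{lem:cusp}.

Let $M_1$ be a common period of the $f_{v,j}$. Shifting $n$ by $M_1$ shows that the right side of~\eqref{eq:Z} is unchanged by $y\mapsto\omega^{2M_1}y$. Choose a positive integer $b$ that is divisible by $6$ and is an integer multiple of $2M_1\theta\bar u$ for every edge. Then each $Z_v(\zeta)$ is stable under multiplication by $\zeta^b$, and hence by all $N$-th roots of unity.

Assume (i), and let $\xi\in Z_v(\zeta)$. Every $N$-th root of $\xi^N$ lies in $Z_v(\zeta)$, so $\xi^N$ is not bad. The order of $\zeta$ divides $bN$, so $(\xi^N)^{Mb}=1$ by~\eqref{eq:rat}. Let $\Delta$ be the product of the normalized cyclotomic polynomials $\Phi_n(z)/\Phi_n(1)$ over those $n\mid Mb$ for which the primitive $n$-th roots of unity are not bad. This product includes $n=6$, lies in $\cO[z]$, and vanishes at $\xi^N$. By~\eqref{eq:rat}, the order of the pole along $x^v=\xi$ is at most the number of $i$ with $v_i=v$. So $(\Delta,b)$ is admissible.
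\end{proof}

\begin{prop}\label{prop:conv}
If \textup{(iv)} holds, then no $Z_v(\zeta)$ contains a bad element.
\end{prop}

\begin{proof}
Fix $\zeta$, of order $n$, and put $w_i=Mnv_i$. By~\eqref{eq:rat}, near $y=0$ in $\C^r$ we have
\[
H(\e^y,\zeta)=\sum_{j\ge-d}F_j(y),\qquad F_j(y)=\frac{V_j(y)}{\prod_i(-w_i\cdot y)},
\]
where $V_j$ is a homogeneous polynomial of degree $j+d$. Apply the Euler--Maclaurin formula in each direction $w_i$, and Taylor's formula to the shifts coming from the polynomial in~\eqref{eq:rat}. As $\varepsilon\to0^+$, this gives
\begin{equation}\label{eq:EM}
\sum_\nu c(\nu)\zeta^{Q(\nu)}\psi(\varepsilon\nu)\sim\sum_j\varepsilon^j\Lambda_j(\psi),\qquad
\Lambda_j(\psi)=\int_{\R_{\ge0}^d}\bigl(V_j(\partial)\psi\bigr)\Bigl(\sum_is_iw_i\Bigr)\mathrm ds,
\end{equation}
uniformly for $\psi$ in bounded sets of Schwartz functions on $\R^r$. The distribution $\Lambda_j$ is supported on the cone spanned by the edges, and its Laplace transform is $F_j$. If $F_j$ is a polynomial, then $\Lambda_j(\psi)=(F_j(\partial)\psi)(0)$.

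Let $P$ be a monomial. Let $\psi_\varepsilon$ be $P\exp(-Q_2-\varepsilon Q_1-\varepsilon^2Q_0)$ multiplied by a smooth cutoff. We take the cutoff to have bounded derivatives, to equal $1$ within distance $1$ of the cone, and to vanish beyond distance $2$. Then $\psi_\varepsilon$ converges in the Schwartz space as $\varepsilon\to0$. For $\psi=\psi_\varepsilon$ and small $\varepsilon$, the left side of~\eqref{eq:EM} is $\varepsilon^{d_P}\Theta_P(\zeta\e^{-\varepsilon^2})$.

We first show that $H(x,\zeta)$ is regular at $x=1$. Otherwise there is a least $j$ such that $F_j$ is not a polynomial. For $d_P>j$ the earlier terms of~\eqref{eq:EM} vanish, because $\psi_\varepsilon$ vanishes to order $d_P$ at the origin. Thus
\[
\Theta_P(\zeta\e^{-\varepsilon^2})=\varepsilon^{j-d_P}\bigl(\Lambda_j(P\e^{-Q_2})+o(1)\bigr).
\]
By (iv), all moments of $\e^{-Q_2}\Lambda_j$ of degree greater than $j$ vanish. The Fourier transform of this distribution is entire, since $Q_2$ is positive on the cone. It is therefore a polynomial. Then $\Lambda_j$ is supported at the origin, so $F_j$ is a polynomial. This is a contradiction, and hence $1\notin Z_v(\zeta)$.

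Now all the $F_j$ are polynomials, and~\eqref{eq:EM} shows that the radial limit of $\Theta_P$ is
\[
F_{d_P}(\partial)P=P(\partial)F_{d_P}=H_P(1,\zeta).
\]
By linearity the limit is $H_P(1,\zeta)$ for every polynomial $P$. Taking $P=\prod_i\binom{\nu_i}{m_i}$, we see that all Taylor coefficients of $H(x,\zeta)$ at $x=1$ are integral over $\cO$.

Let $\ell$ be a prime not invertible in $\cO$, and embed $\overline\Q$ in $\C_\ell$. The Taylor series converges on the polydisc $\mathbb D=\{|x_i-1|_\ell<1\text{ for all }i\}$. So if $H(x,\zeta)=U_1/U_2$ in lowest terms, then $U_1$ vanishes at every zero of $U_2$ in $\mathbb D$.

Suppose that $\xi\in Z_v(\zeta)$ has $\ell$-power order. Then $|\xi-1|_\ell<1$. A monomial change of coordinates preserves $\mathbb D$ and turns $x^v$ into $x_1$. Hence $\mathbb D$ contains a Zariski dense subset of the hypersurface $x^v=\xi$. It follows that $x^v-\xi$ divides both $U_2$ and $U_1$, a contradiction.
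\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:poles} and Corollary~\ref{cor:Hab} give (i)$\Rightarrow$(ii), together with the last assertion of the theorem. A series as in (ii) defines an element of $\mathcal H_\cO$, and it may be differentiated term by term on $[0,\zeta]$. This gives (iii). Values of elements of $\mathcal H_\cO$ at $\zeta$ lie in $\cO[\zeta]$, so (iii)$\Rightarrow$(iv). Propositions~\ref{prop:conv} and~\ref{prop:poles} give (iv)$\Rightarrow$(i).
\end{proof}

The weights in (ii)--(iv) cannot be restricted to any fixed degree $g$. Choose more than $\binom{g+2}2$ distinct primitive vectors $v_i\in\N^2$ of the same Euclidean length. There are integers $c_i$, not all zero, with $\sum_ic_iP(v_i)=0$ whenever $d_P\le g$. Take $R=\sum_ic_i/(1-x^{v_i})$ and $Q=\nu_1^2+\nu_2^2$. Then $\Theta_P=0$ for $d_P\le g$. But $1\in Z_{v_i}(1)$ when $c_i\ne0$, so (i) fails over every $\cO$.

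\section{Root Systems and Torus Knots}\label{sec:3}

Take a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$, Weyl vector $\rho$, and $d$ positive roots. Normalize $(\alpha,\alpha)=2$ for short roots. For coprime $s,t\ge2$ and strictly dominant integral weights $\lambda,\mu$, define $\chi$ on the weight lattice by
\begin{equation}\label{eq:chi}
\sum_\gamma\chi(\gamma)x^\gamma=
\frac{x^{st\rho}\Bigl(\sum_{w\in W}\det(w)x^{-tw\lambda}\Bigr)\Bigl(\sum_{w\in W}\det(w)x^{-sw\mu}\Bigr)}{\prod_{\alpha>0}(1-x^{st\alpha})},
\end{equation}
expanded in powers of the $x^\alpha$ with $\alpha>0$.

The support of $\chi$ lies among the weights $\gamma=st(\rho+\beta)-tw\lambda-sw'\mu$, where $\beta$ is a sum of positive roots. For such $\gamma$,
\[
\frac{(\gamma,\gamma)}{2st}=\text{const}+\frac{st}2(\rho+\beta,\rho+\beta)-(\rho+\beta,tw\lambda+sw'\mu)+(w\lambda,w'\mu).
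\]
This is constant modulo $\Z$, because the root lattice is even and pairs integrally with the weights. Let $Q$ be $(\gamma,\gamma)/2st$ minus its minimum on the support of $\chi$. In the coordinates $\gamma=st\rho-t\lambda-s\mu+\sum_i\nu_i\alpha_i$, we obtain a pair $(c,Q)$ whose edges are the positive roots. Its half-derivative is
\[
\widetilde\Theta(q)=\frac{(-1)^d}{|W|}\sum_\gamma P_0(\gamma)\chi(\gamma)q^{Q(\gamma)},\qquad
P_0(\gamma)=\prod_{\alpha>0}\frac{(\gamma,\alpha)}{(\rho,\alpha)}.
\]

For type $A_1$, $(s,t)=(2,2m+1)$ and $(\lambda,\mu)=(\rho,(a+1)\rho)$, this is $\Theta_m^{(a)}$. For $\lambda=\mu=\rho$, the function $H$ is, up to normalization, the expansion in one Weyl chamber of Park's series for $T(s,t)$~\cite{P1}. In simply-laced type, the corresponding sums over all $\beta$ in the root lattice give the numerators of the characters of $\mathcal W$-algebra minimal models (see~\cite{K}). These include the products in the $A_2$ Andrews--Gordon identities of~\cite{ASW} whose modulus is prime to $3$.

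\begin{theorem}\label{thm:roots}
For every root system and all $s,t,\lambda,\mu$ as above, the conditions of Theorem~\ref{thm:main} hold over $\Z$. The normalized half-derivative $\widetilde\Theta$ satisfies a strange identity over $\Z$, given by multisums~\eqref{eq:Y}. In simply-laced type one may take
\[
b=1,\qquad D(z)=\prod_{\alpha>0}\Delta_{s,t}\bigl(z^{\operatorname{ht}\alpha}\bigr).
\]
\end{theorem}

\begin{proof}
For the edge $\alpha$, take $u=2(\gamma,\alpha)/(\alpha,\alpha)$. In the notation of the proof of Proposition~\ref{prop:poles}, we then have $\bar u=2$ and $\theta=(\alpha,\alpha)/(8st)$.

In each sum over $W$ in~\eqref{eq:chi}, pair $w$ with its product by the reflection in $\alpha$, and use $x^\alpha=1$. This shows that $R_\alpha(y)$ is a $K_\alpha$-combination of functions
\[
\frac{(y^{ta_1}-y^{-ta_1})(y^{sa_2}-y^{-sa_2})}{1-y^{2st}}\,J(y^{st}).
\]
Here $J$ collects the contributions of $x^{st\rho}$ and of the positive roots $\beta\ne\alpha$. It has no pole at a root of unity, since $x^\beta$ is non-constant on $\mathbb T_\alpha$. The principal parts are unchanged if we replace $J$ by the linear polynomial with the same values at $\pm1$. So the edge function is a $K_\alpha$-combination of functions~\eqref{eq:f}.

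No zero of $\Delta_{s,t}$ is bad for $\cO=\Z$, so Lemmas~\ref{lem:Gauss} and~\ref{lem:cusp} give (i). In simply-laced type $\omega^{4st}=\zeta$. Then~\eqref{eq:Z} and Lemma~\ref{lem:Gauss} show that $(\Delta_{s,t},1)$ is admissible.

It remains to justify the division by $|W|$. Fix $\zeta$ and $i\ge0$, and let $F(y)$ be the meromorphic continuation of $\sum_\gamma\chi(\gamma)\zeta^{Q(\gamma)}Q(\gamma)^i\e^{(\gamma,y)}$. It is holomorphic at $y=0$ by Proposition~\ref{prop:poles}.

By the Weyl denominator formula, the rational function~\eqref{eq:chi} is anti-invariant under $W$. The function $F$ is obtained from it by a $W$-invariant twist and a $W$-invariant differential operator, so $F$ is also anti-invariant. Hence
\[
F(y)=g\,\pi(y)+O(\|y\|^{d+1}),\qquad\pi(y)=\prod_{\alpha>0}(\alpha,y),
\]
for a constant $g$ depending on $\zeta$ and $i$. For a polynomial $P(\gamma)$ of degree at most $d$, it follows that
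\[
H_{PQ^i}(1,\zeta)=g\,I(P),\qquad I(P)=\bigl(P(\partial)\pi\bigr)(0)=\sum_{w\in W}\det(w)P(w\rho).
\]
In particular $I(P_0)=|W|$.

For $P=\prod_j\binom{\nu_j}{m_j}$ with $\sum_jm_j=d$, the number $I(P)$ is the coefficient of $\prod_j(\alpha_j,y)^{m_j}$ in $\pi$. Since $\pi$ is a product of primitive linear forms, these coefficients have greatest common divisor $1$ by Gauss's lemma. So some integer-valued $P$ of degree $d$ has $I(P)=(-1)^d$. By Proposition~\ref{prop:sum}, $\Theta_P$ and $\widetilde\Theta$ have the same expansion at every root of unity. The multisums~\eqref{eq:Y} for this $P$ give the required element of $\mathcal H_\Z$.
\end{proof}

\end{document}
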